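\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\LE}{\mathscr E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\bF}{\overline F}

\title{Energy Flux across Fast Characteristics and Algebraic Decay
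for the Vlasov--Poisson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove algebraic pointwise decay for the three-dimensional repulsive
Vlasov--Poisson system with arbitrary nonnegative $C^1_c$ data. Up to
logarithmic factors, $v-x/(1+t)$ decays like $t^{-1/11}$ uniformly on the
support, and the electric field decays like $t^{-7/12}$ in $L^\infty$. All
particle velocities therefore converge at a uniform algebraic rate. The best
earlier bound on $v-x/(1+t)$ was logarithmic and gave the exponent $1/3$ for
the field. The proof controls slow particles by an energy flux through planes
carried by a fast particle, and by a localized form of compensated
integrability.
\end{abstract}

\section{Introduction}

\subsection{Background and previous results}

A collisionless cloud of identically charged particles in $\R^3$ is described
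by a phase-space density $f(t,x,v)\ge0$ satisfying
\begin{equation}\label{eq:VP}
\begin{aligned}
 &\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad f|_{t=0}=f_0,\\
 &\rho=\int_{\R^3}f\dd v,\qquad U=G*\rho,\qquad E=K*\rho,
\end{aligned}
\end{equation}
where $G(z)=1/(4\pi|z|)$ and $K(z)=-\nabla G(z)=z/(4\pi|z|^3)$. We assume
only that
\begin{equation}\label{eq:data}
 0\le f_0\in C_c^1(\R^3\times\R^3),\qquad f_0\not\equiv0.
\end{equation}
There is then a unique global $C^1$ solution, whose support is bounded on
bounded time intervals \cite{LionsPerthame,Pfaffelmoser,Schaeffer}. Let
$(X,V)(t;x,v)$ be the characteristic issued from $(x,v)$ at time zero, and put
\[
 w=v-\frac{x}{1+t},\qquad
 \theta(t)=\max_{\supp f(t)}|w|,\qquad
 R_f(t)=\max_{\supp f(t)}|v|.
\]

For small data \cite{BardosDegond} and for spherically symmetric data
\cite{Horst}, the field decays like $t^{-2}$. For general data, Illner and
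Rein \cite{IllnerRein} and Perthame \cite{Perthame} showed that $w$ decays in
mean square. Pointwise information has been harder to obtain. Up to
logarithmic or arbitrarily small losses, the growth exponent of $R_f$ was
lowered to $2/3$ by Rein \cite{Rein}, to $6/25$ by Pallard \cite{Pallard}, to
$2/11$ by Chen and Zhang \cite{ChenZhang}, and to $2/15$ by Chen and Li
\cite{ChenLi}. Wang \cite{WangGrowth} then introduced the labeled energy
\[
 \LE(t,x,v)=\tfrac12|w|^2+U(t,x)
\]
and used it to prove
\begin{equation}\label{eq:wang1}
 R_f(t)\le C(1+t)^{2/21}\log^{4/21}(2+t),\qquad
 \norm{E(t)}_\infty\le C(1+t)^{-13/63}\log^{16/63}(2+t).
\end{equation}
The strongest result known to us is Wang's later theorem
\cite[Theorem~1.1 and Corollary~1.2]{WangUniform}:
\begin{equation}\label{eq:wang2}
 \sup_{t\ge0}R_f(t)<\infty,\qquad
 \theta(t)\le C\bigl(1+\log(1+t)\bigr)^{-3/2}.
\end{equation}
Through the usual interpolation
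$\norm{E(t)}_\infty\le C(1+t)^{-1/3}\theta(t)^{4/3}$, this gives the rate
$t^{-1/3}\log^{-2}t$ for the field. For $\norm{\rho(t)}_\infty$ it gives
logarithmic decay.

\subsection{Main result}

\begin{theorem}[Algebraic decay and limiting velocities]\label{thm:main}
Let $f$ solve \eqref{eq:VP} with datum \eqref{eq:data}. There is a constant
$C=C(f_0)$ such that, for all $t\ge0$,
\begin{align}
 \theta(t)&\le C(1+t)^{-1/11}\log^{2/11}(2+t),\label{eq:main-theta}\\
 \norm{E(t)}_\infty&\le C(1+t)^{-7/12}\log^{1/2}(2+t),\label{eq:main-E}\\
 \norm{\rho(t)}_\infty&\le C(1+t)^{-3/11}\log^{6/11}(2+t).\label{eq:main-rho}
\end{align}
There is also a continuous map $V_\infty:\supp f_0\to\R^3$ such that
\begin{equation}\label{eq:main-V}
 \max_{(x,v)\in\supp f_0}|V(t;x,v)-V_\infty(x,v)|
 \le C(1+t)^{-1/11}\log^{2/11}(2+t).
\end{equation}
In particular, $R_f(t)$ converges to $\max|V_\infty|$ at this rate.
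\end{theorem}

Interpolating from \eqref{eq:main-theta} would give only the exponent $5/11$
for the field. The exponent $7/12$ comes from the first estimate of the next
theorem.

\begin{theorem}[Velocity tails and time-integrated decay]\label{thm:integrated}
Under the same assumptions, for all $t\ge0$ and $\lambda>0$,
\begin{align}
 \iint_{|w|\ge\lambda}|w|^2f(t,x,v)\dd x\dd v
 &\le C\lambda^{-16}(1+t)^{-4}\log^6(2+t),\label{eq:main-tail}\\
 \int_t^\infty\norm{\rho(\tau)}_2^2\dd\tau&\le C(1+t)^{-2/3},\label{eq:main-L2}\\
 \int_t^\infty\norm{E(\tau)}_\infty^3\dd\tau
 &\le C(1+t)^{-5/4}\log(2+t).\label{eq:main-E3}
\end{align}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} strengthens both \eqref{eq:wang1} and
\eqref{eq:wang2}, and its proof uses neither. By \eqref{eq:main-E3}, the
average of $\norm{E}_\infty$ over $[t,2t]$ is $O(t^{-3/4}\log^{1/3}t)$. We do
not expect these exponents to be optimal. The rate $t^{-2}$ and modified
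scattering for large data are not proved here; see \cite{Pankavich} for a
conditional result.
\end{remark}

\subsection{The energy-flux mechanism and proof strategy}

Consider times $t\approx T$ and a \emph{target} particle with
$|w|\approx\lambda$. The other particles act on it as \emph{sources}. In the
crossing method of \cite{Pfaffelmoser,Schaeffer}, time is cut into intervals
on which both the target and the source have nearly constant velocity. This
is expensive for slow sources, since a small impulse changes their speed by a
large factor. We treat slow sources through conservation laws instead, by
means of two estimates.

The first is an energy-flux bound (Lemma~\ref{lem:flux}). A plane carried by
the target outruns the slow particles, so their energy crosses it essentially
once, however strongly they interact with one another. To turn this into a
monotonicity formula, we spread the Coulomb energy of each pair uniformly
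over the segment joining the pair.

The second is \eqref{eq:main-L2}. We apply Serre's compensated integrability
\cite{Serre2018,Serre2019} on balls selected by a stopping rule for the local
energy. The Coulomb stress bounds the mass of each ball, and this makes the
local estimates summable.

Together these give two sublinear inequalities, for the kinetic energy of the
particles faster than $\lambda$ and for the force acting on them. Solving
the inequalities yields \eqref{eq:main-tail}. A second use of the flux bound,
along the most energetic characteristic, yields \eqref{eq:main-theta}.

Several ingredients come from earlier work. The labeled-energy identity is
from \cite{WangGrowth}. The closest work, \cite{WangUniform}, already
estimates first the whole cloud and then one trajectory, symmetrizes the
current to gain a relative velocity, and combines a two-particle passage
inequality with space-time $L^2$ bounds. We do all three. The positive
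Coulomb stress was used for \eqref{eq:VP} by Serre \cite{Serre2019}, and
spreading pair forces along segments goes back to Irving and Kirkwood
\cite{IrvingKirkwood}. The step from compensated integrability to
$\rho\in L^2_{t,x}$ is due to Wang \cite{WangDensity}. Katriadakis
\cite{Katriadakis} applied it to subsets of the particles in order to improve
tail bounds.

\paragraph{Notation and organization.}
Constants $c,C>0$ depend at most on $f_0$. They never depend on the time
scale $T$, on velocity levels or radii, or on the characteristic considered.
A dyadic sum runs over $2^{\mathbb Z}$. Section~\ref{sec:framework} introduces
rescaled variables and proves the $L^2$ bounds. Section~\ref{sec:crossing}
proves the crossing and interaction estimates. Section~\ref{sec:closing}
iterates over dyadic times and proves both theorems.

\section{The rescaled framework}\label{sec:framework}

\subsection{Known dispersive estimates and potential bounds}

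The $L^1$ and $L^\infty$ norms of $f$ are conserved, and
\begin{equation}\label{eq:known}
 \iint|w|^2f\dd x\dd v+\int\rho U\dd x\le\frac{C}{1+t},\qquad
 \norm{U(t)}_\infty\le C(1+t)^{-1/2}.
\end{equation}
The first bound is the dispersive estimate of \cite{IllnerRein,Perthame},
with the origin of time shifted. It implies
$\norm{\rho(t)}_{5/3}\le C(1+t)^{-3/5}$, and hence the second bound. Both are
proved in this form in \cite[Lemma~2.1]{WangUniform}.

For $n\ge0$ and $q\in\{1,2\}$, splitting the integrals at an optimal radius
gives
\begin{equation}\label{eq:interp}
 \norm{|K|*n}_\infty\le C\norm n_q^{q/3}\norm n_\infty^{1-q/3},\qquad
 \norm{G*n}_\infty\le C\norm n_1^{2/3}\norm n_\infty^{1/3}.
\end{equation}
For a positive measure $\nu$ we also use the identity
\begin{equation}\label{eq:layer}
 \int|z|^{-2}\dd\nu=2\int_0^\infty\nu(|z|\le r)\,r^{-3}\dd r.
\end{equation}

\subsection{Dyadic windows and the labeled energy}

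Fix $T\ge3$ and put $L=\log T$. We use the pseudo-conformal transformation
(see, for instance, \cite{FOPW}), normalized at the time $1+t=T$:
\[
 \kappa=\frac{1+t}T,\qquad s=T-\frac T\kappa,\qquad
 y=\frac x\kappa,\qquad p=\kappa w,\qquad g(s,y,p)=f(t,x,v).
\]
The \emph{window} $T\le1+t\le2T$ corresponds to $s\in I:=[0,T/2]$. The range
$T/2\le1+t\le4T$ corresponds to $s\in I^*:=[-T,3T/4]$. A dot denotes
$\mathrm d/\mathrm ds$. On $I^*$ we have $1/2\le\kappa\le4$ and
$\dot\kappa=\kappa^2/T$. Set
\[
 \varrho=\int g\dd p,\qquad u=G*\varrho,\qquad F=K*\varrho,\qquad
 \bF=|K|*\varrho.
\]
The map $(x,v)\mapsto(y,p)$ has unit Jacobian. At corresponding points,
$\varrho=\kappa^3\rho$, $u=\kappa U$ and $F=\kappa^2E$. Since
$\mathrm dt/\mathrm ds=\kappa^2$, the characteristics $(Y,P)$ in the new
variables solve
\[
 \dot Y=P,\qquad \dot P=\kappa F(s,Y).
\]
Thus $\partial_sg+p\cdot\nabla_yg+\kappa F\cdot\nabla_pg=0$.

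We write $\mathrm dg=g(s,y,p)\dd y\dd p$; this measure is transported by the
flow. A prime refers to a second particle $(y',p')$, and $z=y-y'$. The
average of a function $\xi$ over the segment joining the two particles is
\[
 \av\xi=\int_0^1\xi(y'+\tau z)\dd\tau.
\]
By \eqref{eq:known}, for $s\in I^*$,
\begin{equation}\label{eq:basic}
 \norm g_\infty+\int\mathrm dg\le C,\qquad
 \int(|p|^2+u)\dd g\le\frac CT,\qquad \norm u_\infty\le CT^{-1/2}.
\end{equation}
The labeled energy becomes $h:=\frac12|p|^2+\kappa u=\kappa^2\LE$. Along a
characteristic, $\dot h=\kappa\partial_su+\dot\kappa u$. The continuity
equation then gives the identity of \cite{WangGrowth} in the form
\begin{equation}\label{eq:labeled}
 \dot h=\kappa\int p'\cdot K(Y-y')\dd g'+\dot\kappa\,u(s,Y).
\end{equation}
Below we differentiate one- and two-particle integrals by differentiating
their integrands along the flow. This is legitimate because $g$ is $C^1$
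with compact support and $G\in W^{1,1}_{\rm loc}$.

\subsection{Velocity tails and arcs}

For $\lambda>0$ and measurable $J\subset I$, define
\begin{gather*}
 e_\lambda=T\sup_{s\in I}\int_{|p|\ge\lambda}|p|^2\dd g,\qquad
 W_\lambda(J)=T\int_J\int_{|p|\ge\lambda}|p|\,\bF\dd g\dd s,\\
 Z_\lambda=e_\lambda+W_\lambda(I).
\end{gather*}
For fixed $T$, these are bounded nonincreasing functions of $\lambda$ that
vanish for large $\lambda$. Moreover,
\begin{equation}\label{eq:mass}
 e_\lambda\le C,\qquad
 \int_{|p|\ge\lambda}\mathrm dg\le\frac{e_\lambda}{T\lambda^2}\quad(s\in I).
\end{equation}

An interval $J=[s_0,s_1]\subset I$ is a \emph{$\lambda$-arc} of a
characteristic $(Y,P)$ if
\[
 \lambda\le|P(s_0)|\le2\lambda,\qquad \int_J|\dot P|\dd s\le\frac\lambda2.
\]
With $\mathbf n=P(s_0)/|P(s_0)|$, we then have
\begin{equation}\label{eq:arc}
 \lambda/2\le\mathbf n\cdot P\le|P|\le5\lambda/2\quad\text{on }J.
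\end{equation}

\begin{lemma}[Covering by arcs]\label{lem:cover}
Let $(Y,P)$ be a characteristic and $J_*=[s_-,s_+]\subset I$. The set
$\{s\in J_*:\lambda\le|P(s)|\le2\lambda\}$ is covered by $\lambda$-arcs in
$J_*$ with disjoint interiors, whose number is at most
\[
 \one_{\{|P(s_+)|\ge\lambda/2\}}
 +\frac2\lambda\int_{J_*}\one_{\{|P|\ge\lambda/2\}}|\dot P|\dd s.
\]
\end{lemma}

\begin{proof}
Start an arc at the first point of this closed set. End it when the integral
of $|\dot P|$ reaches $\lambda/2$, or at $s_+$ if that never happens. Repeat
from the end of the arc. Every arc carries the impulse $\lambda/2$, except
possibly one that ends at $s_+$. On every arc, $|P|\ge\lambda/2$.
\end{proof}

\subsection{Space-time bounds for the density}

We use the following theorem of Serre \cite{Serre2018,Serre2019}. Let
$\mathbb A$ be an integrable, compactly supported field of positive
semidefinite symmetric $4\times4$ matrices on $\R_s\times\R^3_y$. If its
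row-wise divergence is a finite measure, then
\begin{equation}\label{eq:serre}
 \int_{\R^4}(\det\mathbb A)^{1/3}\le C\norm{\Div\mathbb A}_{\mathcal M}^{4/3},
\end{equation}
where $\norm\cdot_{\mathcal M}$ is the total variation and $C$ is absolute.
The next lemma is its kinetic consequence, as in
\cite{WangDensity,Katriadakis}.

\begin{lemma}\label{lem:CI}
Let $\mathbb A$ be as above. Let $d_0$ and $d_1$ be the total variations of
the time component and of the spatial components of $\Div\mathbb A$. If
$0\le\tilde g\le\norm{f_0}_\infty$ and
$\mathbb A\ge\int(1,p)\otimes(1,p)\,\tilde g\dd p$, then
\[
 \int_{\R^4}\Bigl(\int\tilde g\dd p\Bigr)^2\dd y\dd s\le Cd_0^{1/3}d_1.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:serre} to $D\mathbb A(s/\alpha,y)D$, where
$D=\operatorname{diag}(\alpha,1,1,1)$. This gives
\[
 \int(\det\mathbb A)^{1/3}
 \le C\inf_{\alpha>0}\alpha^{-1/3}(\alpha d_0+d_1)^{4/3}\le Cd_0^{1/3}d_1.
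\]
At a point where $n=\int\tilde g\dd p>0$, let $\bar p$ be the mean velocity
and $\mathbb M=\int(p-\bar p)\otimes(p-\bar p)\tilde g\dd p$. Then
$\det\mathbb A\ge n\det\mathbb M$. A volume-preserving linear change of $p$
makes $\mathbb M$ a multiple of the identity without changing $n$,
$\det\mathbb M$ or the bound on $\tilde g$. That bound implies
$\tr\mathbb M\ge cn^{5/3}$. Hence $\det\mathbb A\ge cn^6$.
\end{proof}

\begin{proposition}[The whole density]\label{prop:L2}
One has $\displaystyle\int_I\norm{\varrho(s)}_2^2\dd s\le CT^{-2/3}$.
\end{proposition}

\begin{proof}
Define the Coulomb stress
\[
 \mathbb S(s,y)=\frac12\int_0^1\int_{\R^3}z\otimes K(z)\,
 \varrho(s,y+(1-\tau)z)\,\varrho(s,y-\tau z)\dd z\dd\tau\ge0.
\]
For bounded $\xi$,
\[
 \int\xi\,\mathbb S\dd y=\frac12\iint z\otimes K(z)\av\xi\dd g\dd g'.
\]
Since $z\cdot\av{\nabla\xi}=\xi(y)-\xi(y')$ and $K$ is odd, this yields
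$\operatorname{div}\mathbb S=-\varrho F$. Since $z\cdot K=G$ and balls are
convex, it also yields, for each ball $B$ of radius $R$,
\begin{equation}\label{eq:stress}
 \int\tr\mathbb S\dd y=\frac12\int u\dd g,\qquad
 \int_B\tr\mathbb S\dd y\ge\frac1{16\pi R}\Bigl(\int_B\varrho\dd y\Bigr)^2.
\end{equation}
Put $j=\int pg\dd p$ and $\Sigma=\int p\otimes p\,g\dd p+\kappa\mathbb S$.
The tensor
\[
 \mathbb T=\begin{pmatrix}\varrho&j^{\mathsf T}\\ j&\Sigma\end{pmatrix}
 \ge\int(1,p)\otimes(1,p)\,g\dd p
\]
is divergence free. By \eqref{eq:basic} and \eqref{eq:stress}, the measure
$\mathfrak m(B)=\int_{I^*}\int_B\tr\Sigma\dd y\dd s$ on $\R^3$ has total mass
at most $C$.

Let $\Omega$ be the set of $y$ such that $\varrho(s,y)>0$ for some $s\in I$.
For $y\in\Omega$, continuity of $g$ gives
$\liminf_{R\to0}R^{-3}\mathfrak m(B(y,R))>0$. There is therefore a largest
radius $R_y>0$ with
\[
 \mathfrak m(B(y,R_y))\ge R_y^5T^{-3},
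\]
and these radii are bounded. Vitali's covering lemma selects countably many
disjoint balls $B_i=B(y_i,R_{y_i})$ such that the balls $5B_i$ cover $\Omega$.

Fix $i$, and write $R=R_{y_i}$ and $\mathcal Q=I^*\times10B_i$. By
maximality, $\mathfrak m(10B_i)\le CR^5T^{-3}$. From \eqref{eq:stress} and
the Cauchy--Schwarz inequality,
\[
 \int_{\mathcal Q}\varrho\le C\bigl(TR\,\mathfrak m(10B_i)\bigr)^{1/2}
 \le C\frac{R^3}T,\qquad
 \int_{\mathcal Q}|j|
 \le\Bigl(\mathfrak m(10B_i)\int_{\mathcal Q}\varrho\Bigr)^{1/2}
 \le C\frac{R^4}{T^2}.
\]
Take a smooth cutoff $0\le\chi\le1$ supported in $\mathcal Q$ and equal to
one on $I\times5B_i$, with $|\partial_s\chi|\le C/T$ and
$|\nabla_y\chi|\le C/R$. For $\mathbb A=\chi\mathbb T$, the preceding bounds
give $d_0\le CR^3T^{-2}$ and $d_1\le CR^4T^{-3}$. Lemma~\ref{lem:CI}, with
$\tilde g=\chi g$, shows that
\[
 \int_I\int_{5B_i}\varrho^2\le CT^{-2/3}R^5T^{-3}\le CT^{-2/3}\mathfrak m(B_i).
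\]
Summing over the disjoint balls $B_i$ completes the proof.
\end{proof}

\begin{lemma}[One velocity shell]\label{lem:shell}
For $\lambda>0$, the density
$\varrho_\lambda=\int_{\lambda\le|p|\le2\lambda}g\dd p$ satisfies
\[
 \int_I\norm{\varrho_\lambda(s)}_2^2\dd s
 \le CT^{-4/3}\lambda^{-5/3}e_{\lambda/2}^{1/3}Z_{\lambda/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $e:=e_{\lambda/2}>0$. Divide $I$ into at most
$1+W_{\lambda/2}(I)/e=Z_{\lambda/2}/e$ intervals $J$ with
$W_{\lambda/2}(J)\le e$. Let $0\le\chi(p)\le1$ be smooth, equal to one for
$\lambda\le|p|\le2\lambda$ and supported in $\lambda/2\le|p|\le3\lambda$,
with $|\nabla\chi|\le C/\lambda$. The divergence of
\[
 \mathbb A=\one_J(s)\int(1,p)\otimes(1,p)\,\chi g\dd p
\]
consists of the traces $\pm\int(1,p)\chi g\dd p$ at the ends of $J$ and of
the interior term $\kappa\int(F\cdot\nabla_p)[(1,p)\chi]\,g\dd p$. Hence
$d_0\le Ce/(T\lambda^2)$ and $d_1\le Ce/(T\lambda)$. By Lemma~\ref{lem:CI},
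each interval contributes at most $CT^{-4/3}\lambda^{-5/3}e^{4/3}$.
\end{proof}

\section{Crossing estimates for the singular interaction}\label{sec:crossing}

To a source of velocity $p$ and a target of velocity $P$ we attach the weight
\[
 \ell(p,P)=\min\{|p|,|p-P|\}.
\]
For fixed $P$, the set $\{p:\ell\le a\}$ has volume at most $Ca^3$. This
section proves two propositions. The first concerns a single target.

\begin{proposition}[Crossing along an arc]\label{prop:crossing}
Let $\lambda\ge T^{-1/4}$, and let $J$ be a $\lambda$-arc of $(Y,P)$. For all
$r,\mu>0$,
\begin{align}
 \int_J\int_{|y-Y|\le r,\ |p|\ge\mu}\ell(p,P)^2\dd g\dd s
 &\le\frac{Cr}{\lambda T}\bigl(e_{\mu/2}+W_{\mu/2}(J)\bigr),\label{eq:cross-fast}\\
 \int_J\int_{|y-Y|\le r}\ell(p,P)^2\dd g\dd s
 &\le\frac{Cr}{\lambda T}\bigl(1+W_{\lambda/32}(J)\bigr).\label{eq:cross-all}
\end{align}
\end{proposition}

The left side of \eqref{eq:cross-all} includes all sources, while the right
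side involves only the force on particles faster than $\lambda/32$.

The second proposition averages over targets $(y,p)$ in a shell, the source
now being $(y',p')$. On $I\times\R^{12}$, let
$\mathrm d\nu_\lambda=\one_{\{\lambda\le|p|\le2\lambda\}}\dd g\dd g'\dd s$,
and define
\[
 \cX_\lambda=T\lambda\int\frac{\mathrm d\nu_\lambda}{|z|^2},\qquad
 \Gamma_\lambda=T\int_{|p'|\le|p|}\frac{\ell(p',p)}{|z|^2}\dd\nu_\lambda.
\]
These will bound, respectively, the force on the shell and the energy
transferred to it.

\begin{proposition}[Interaction with a shell]\label{prop:shell}
Let $\lambda\ge T^{-1/4}$, $e=e_{\lambda/32}$ and $Z=Z_{\lambda/32}$. Then
\begin{align}
 \cX_\lambda&\le CT^{-1/6}\lambda^{-47/36}e^{13/36}Z^{7/12},\label{eq:X}\\
 \Gamma_\lambda&\le CLT^{-1/2}(1+\lambda)^{1/12}\lambda^{-23/12}
 e^{1/12}Z^{3/4}+CT^{-1}e.\label{eq:Gamma}
\end{align}
\end{proposition}

\subsection{Sources above a given speed}

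\begin{proof}[Proof of \eqref{eq:cross-fast}]
We use a Morawetz-type functional; compare the passage lemma of
\cite{WangUniform}. Put
\[
 \omega(p)=\frac{(|p|-\mu/2)_+^2}{\lambda+|p|},\qquad
 \varphi(z)=\sqrt{r^2+|z|^2},\qquad
 Q(s)=\int\omega\,(p-P)\cdot\nabla\varphi(y-Y)\dd g.
\]
The weight $\omega$ is $C^1$ and vanishes for $|p|\le\mu/2$. By
\eqref{eq:arc}, $|p-P|\le C(\lambda+|p|)$ on $J$, so
\[
 \omega\le\min\{|p|,|p|^2/\lambda\},\qquad
 \omega|p-P|\le C|p|^2,\qquad |\nabla\omega|\,|p-P|\le C|p|.
\]
As $|\nabla\varphi|\le1$, we get $|Q|\le Ce_{\mu/2}/T$. Differentiation gives
\[
 \dot Q=\int\omega\,D^2\varphi[p-P,p-P]\dd g
 +\int\bigl[\omega(\kappa F-\dot P)+\kappa(F\cdot\nabla\omega)(p-P)\bigr]
 \cdot\nabla\varphi\dd g.
\]
Since $\int_J|\dot P|\le\lambda/2$, the last term has $L^1(J)$ norm at most
$C(e_{\mu/2}+W_{\mu/2}(J))/T$. The same bound therefore holds for the time
integral of the first term.

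That term has a nonnegative integrand, and
$D^2\varphi\ge r^2\varphi^{-3}\mathrm{Id}\ge(3r)^{-1}\mathrm{Id}$ when
$|y-Y|\le r$. Also $\max\{|p|,|p-P|\}\ge(\lambda+|p|)/5$, because
$|P|\ge\lambda/2$. Hence, for $|p|\ge\mu$,
\[
 \omega|p-P|^2\ge\frac{|p|^2|p-P|^2}{4(\lambda+|p|)}\ge c\lambda\,\ell(p,P)^2.
\]
This proves \eqref{eq:cross-fast}.
\end{proof}

\subsection{Slow sources and the energy flux}

\begin{lemma}[Energy flux]\label{lem:flux}
Under the assumptions of Proposition~\ref{prop:crossing},
\[
 \int_J\int_{|y-Y|\le r,\ |p|\le\lambda/16}|p|^2\dd g\dd s
 \le\frac{Cr}{\lambda T}\bigl(1+W_{\lambda/16}(J)\bigr).
\]
\end{lemma}

\begin{proof}
With $\mathbf n$ as in \eqref{eq:arc}, set
\[
 \zeta(s,y)=\arctan\frac{\mathbf n\cdot(Y(s)-y)}r,\qquad
 \beta(s,y)=\frac r{r^2+(\mathbf n\cdot(Y(s)-y))^2}.
\]
Then $\partial_s\zeta=(\mathbf n\cdot P)\beta$ and
$\nabla\zeta=-\beta\mathbf n$. Consequently,
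\begin{equation}\label{eq:outrun}
 \partial_s\zeta+q\cdot\nabla\zeta\ge\tfrac38\lambda\beta
 \qquad\text{whenever }|q|\le\lambda/8.
\end{equation}
Choose a smooth $0\le\chi(p)\le1$, equal to one for $|p|\le\lambda/16$ and to
zero for $|p|\ge\lambda/8$, with $|\nabla\chi|\le C/\lambda$. Write
$\chi'=\chi(p')$ and define
\[
 Q(s)=\frac12\int|p|^2\zeta\,\chi\dd g
 +\frac\kappa2\iint G(z)\av\zeta\,\chi\chi'\dd g\dd g'.
\]
By \eqref{eq:basic}, $|Q|\le C/T$.

We differentiate $Q$. The factor $\frac12|p|^2$ produces $\kappa p\cdot F$.
In this term we write
\[
 F=\int K(z)\chi'\dd g'+\int K(z)(1-\chi')\dd g'
\]
and symmetrize the first part in the two particles. The factor $G(z)$
produces $-K(z)\cdot(p-p')$. Altogether,
\begin{equation}\label{eq:Qdot}
 \dot Q=\frac12\int|p|^2(\partial_s\zeta+p\cdot\nabla\zeta)\chi\dd g
 +\frac\kappa2\iint\mathcal D\,\chi\chi'\dd g\dd g'
 +\mathcal R_1+\mathcal R_2+\mathcal R_3,
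\end{equation}
where
\begin{align*}
 \mathcal D&=G(z)\frac{\mathrm d}{\mathrm ds}\av\zeta
 +K(z)\cdot\bigl[p\,(\zeta(y)-\av\zeta)-p'(\zeta(y')-\av\zeta)\bigr],\\
 \mathcal R_1&=\kappa\iint\zeta(y)\,p\cdot K(z)\,\chi(1-\chi')\dd g\dd g',\\
 \mathcal R_2&=\kappa\int(F\cdot\nabla\chi)
 \Bigl(\frac12|p|^2\zeta+\kappa\int G(z)\av\zeta\chi'\dd g'\Bigr)\dd g,\\
 \mathcal R_3&=\frac{\dot\kappa}2\iint G(z)\av\zeta\,\chi\chi'\dd g\dd g'.
\end{align*}

If $\chi\chi'\ne0$, each point $y'+\tau z$ of the segment moves with speed at
most $\lambda/8$. So \eqref{eq:outrun} gives
$\frac{\mathrm d}{\mathrm ds}\av\zeta\ge\frac38\lambda\av\beta$. The
oscillation of $\zeta$ on the segment is at most $|z|\av\beta$, and
$|z||K(z)|=G(z)$. Therefore
\[
 \mathcal D\ge\bigl(\tfrac38\lambda-|p|-|p'|\bigr)G(z)\av\beta\ge0.
\]
Thus the interaction among slow particles has a favorable sign.

In $\mathcal R_1$ we have $|p'|\ge\lambda/16$ and $|p|\le2|p'|$, and we
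integrate first in $(y,p)$. In $\mathcal R_2$ we have
$\lambda/16\le|p|\le\lambda/8$, and the second factor is at most
$C(\lambda^2+\norm u_\infty)\le C\lambda^2$ in absolute value, because
$\lambda\ge T^{-1/4}$. Using \eqref{eq:basic} for $\mathcal R_3$, we find
\[
 |\mathcal R_1|+|\mathcal R_2|\le C\int_{|p|\ge\lambda/16}|p|\,\bF\dd g,
 \qquad|\mathcal R_3|\le CT^{-2}.
\]
Integrating \eqref{eq:Qdot} over $J$ and applying \eqref{eq:outrun} to its
first term gives
\[
 \lambda\int_J\int|p|^2\beta\chi\dd g\dd s
 \le\frac CT\bigl(1+W_{\lambda/16}(J)\bigr).
\]
Finally, $\beta\ge1/(2r)$ when $|y-Y|\le r$.
\end{proof}

Since $\ell\le|p|$, estimate \eqref{eq:cross-all} follows from
Lemma~\ref{lem:flux}, \eqref{eq:mass}, and \eqref{eq:cross-fast} with
$\mu=\lambda/16$. This completes the proof of
Proposition~\ref{prop:crossing}.

\subsection{Averaging over the targets}

\begin{proof}[Proof of Proposition~\ref{prop:shell}]
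We may assume that $e>0$. Write $\ell=\ell(p',p)$ and
\[
 \mathcal C=T^{-2}\lambda^{-3}Z,\qquad
 \mathcal O=T^{-1}\lambda^{-5/6}e^{1/6}Z^{1/2},\qquad m=\lambda^{-2}e.
\]
By \eqref{eq:mass}, $\int_I\int\varrho_\lambda\le m$. We claim that, for
every $r>0$,
\begin{equation}\label{eq:two}
 \int_{|z|\le r}\ell^2\dd\nu_\lambda\le Cr\,\mathcal C,\qquad
 \nu_\lambda(|z|\le r)\le Cr^3\mathcal O.
\end{equation}
For the first bound, fix a target $(Y,P)$ and sum \eqref{eq:cross-all} over
the arcs given by Lemma~\ref{lem:cover} with $J_*=I$. This target contributes
at most
\[
 \frac{Cr}{\lambda T}\Bigl(\one_{\{|P(T/2)|\ge\lambda/2\}}
 +\frac1\lambda\int_I\one_{\{|P|\ge\lambda/2\}}\bF(s,Y)\dd s
 +W_{\lambda/32}\bigl(\{s\in I:|P(s)|\ge\lambda/2\}\bigr)\Bigr).
\]
Now integrate over the targets. By \eqref{eq:mass} and Fubini's theorem, the
three terms in parentheses give at most $C/(T\lambda^2)$ times
$e_{\lambda/2}$, $W_{\lambda/2}(I)$ and $e_{\lambda/2}W_{\lambda/32}(I)$,
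respectively. Each of these is at most $CZ$, which proves the first bound.

For the second, Young's inequality gives
\[
 \nu_\lambda(|z|\le r)\le
 Cr^3\norm{\varrho_\lambda}_{L^2(I\times\R^3)}\norm\varrho_{L^2(I\times\R^3)},
\]
and we apply Proposition~\ref{prop:L2} and Lemma~\ref{lem:shell}.

To prove \eqref{eq:X}, separate the sources with $\ell\le a$ from those with
$\ell>a$. Since $g$ is bounded,
\[
 \nu_\lambda(|z|\le r)\le C\inf_{a>0}\bigl(a^3r^3m+a^{-2}r\,\mathcal C\bigr)
 \le Cr^{9/5}m^{2/5}\mathcal C^{3/5}.
\]
Together with \eqref{eq:layer} and \eqref{eq:two}, this yields
\[
 \int\frac{\mathrm d\nu_\lambda}{|z|^2}
 \le C\int_0^\infty\min\{\mathcal O,\,r^{-6/5}m^{2/5}\mathcal C^{3/5}\}\dd r
 \le C\mathcal O^{1/6}m^{1/3}\mathcal C^{1/2}.
\]
Multiplication by $T\lambda$ gives \eqref{eq:X}.

To prove \eqref{eq:Gamma}, use \eqref{eq:two} and the Cauchy--Schwarz
inequality. Each annulus $r/2<|z|\le r$ contributes to $\Gamma_\lambda$ at
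most
\[
 CT(\mathcal C\mathcal O)^{1/2}=CT^{-1/2}\lambda^{-23/12}e^{1/12}Z^{3/4}.
\]
The range $(T\lambda)^{-2}\le|z|\le T^2$ is covered by at most
$C(L+\log(1+\lambda))\le CL(1+\lambda)^{1/12}$ such annuli. Outside this
range we use $\ell\le|p'|\le2\lambda$. The region $|z|<(T\lambda)^{-2}$
contributes at most $CTm\lambda^4(T\lambda)^{-2}=Ce/T$. Since the total mass
is bounded, the region $|z|>T^2$ contributes at most
$CTm\lambda T^{-4}\le Ce/T$.
\end{proof}

\section{Closing the estimates and long-time consequences}\label{sec:closing}

For the window with parameter $T$, define
\begin{gather*}
 \delta=T^{-3}L^6,\qquad \sigma=\delta^{1/33}=T^{-1/11}L^{2/11},\\
 \eta(\lambda)=\delta\max\{\lambda^{-16},\lambda^{-11}\},\qquad
 \psi(\lambda)=\delta\max\{\lambda^{-17},\lambda^{-11}\}.
\end{gather*}
We add a subscript $T$ when comparing windows. Note that
$\psi=\eta\max\{1,1/\lambda\}$, and that doubling $\lambda$ multiplies each
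of $\eta,\psi$ by a factor between $2^{-17}$ and $2^{-11}$. Below,
$T_0=T_0(f_0)$ is a sufficiently large constant; in particular $\delta\le1$
for $T\ge T_0$. Both theorems will follow from the next two propositions.

\begin{proposition}[Decay of the tails]\label{prop:tails}
For $T=2^kT_0$, $k\ge0$, and all $\lambda>0$,
\[
 e_\lambda\le C\eta(\lambda),\qquad Z_\lambda\le C\psi(\lambda).
\]
\end{proposition}

\begin{proposition}[Decay of the labeled energy]\label{prop:sup}
For $T=2^kT_0$, $k\ge0$, one has $h\le C\sigma^2$ on $\supp g(s)$ for every
$s\in I$.
\end{proposition}

\subsection{The velocity tails}

\begin{lemma}[Energy balance above a level]\label{lem:balance}
If $T\ge T_0$ and $\lambda\ge T^{-3/16}$, then
\[
 e_\lambda\le2T\int_{|p|\ge0.9\lambda}|p|^2\dd g\Big|_{s=0}
 +C\sum_{i\ge-1}2^i\Gamma_{2^i\lambda}
 +\frac{CZ_{\lambda/4}}{T^{2/3}\lambda^{7/3}}
 +\frac{Ce_{\lambda/2}}{T^{1/2}\lambda^2}.
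\]
\end{lemma}

\begin{proof}
Fix a smooth $0\le\gamma\le1$ that vanishes on $(-\infty,0.9]$ and equals one
on $[1,\infty)$. Put $\Phi(h)=2h\,\gamma(2h/\lambda^2)$. For $T_0$ large,
\eqref{eq:basic} gives $0\le2\kappa u\le\lambda^2/100$. Hence
\begin{equation}\label{eq:Phi}
 |p|^2\one_{\{|p|\ge\lambda\}}\le\Phi(h)\le2|p|^2\one_{\{|p|\ge0.9\lambda\}}.
\end{equation}
Let $b$ and $b'$ be the values of $\mathrm d\Phi/\mathrm dh$ at the two
particles. The function $\mathrm d\Phi/\mathrm dh$ is bounded and has
Lipschitz constant $C\lambda^{-2}$. Also $b=0$ for $|p|\le\lambda/2$, and
$b=2$ for $|p|\ge\lambda$. By \eqref{eq:labeled} and the oddness of $K$,
\begin{equation}\label{eq:sym}
 \frac{\mathrm d}{\mathrm ds}\int\Phi(h)\dd g
 =\kappa\iint_{|p'|\le|p|}K(z)\cdot(bp'-b'p)\dd g\dd g'
 +\dot\kappa\int bu\dd g.
\end{equation}

We claim that, for $|p'|\le|p|$,
\begin{equation}\label{eq:pair}
 |bp'-b'p|\le C\frac{|p|}\lambda\,\ell(p',p)\one_{\{|p|\ge\lambda/2\}}
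 +\frac C\lambda|u(y)-u(y')|\one_{\{\lambda/4\le|p'|\le|p|\le2\lambda\}}.
\end{equation}
The left side vanishes unless $|p|\ge\lambda/2$, which we now assume. If
$\ell=|p'|$, the claim follows from $|b|\le C|p|/\lambda$ and
$|b'|\le C|p'|/\lambda$. Otherwise $\ell=|p-p'|<|p'|$, so $|p|<2|p'|$, and we
write
\[
 bp'-b'p=b(p'-p)+(b-b')p.
\]
The first term is at most $C\ell$. The second vanishes unless $|p'|<\lambda$.
In that case $\lambda/4\le|p'|\le|p|\le2\lambda$ and
$|b-b'|\le C\lambda^{-2}(\lambda\ell+|u(y)-u(y')|)$. This proves
\eqref{eq:pair}.

Integrate \eqref{eq:sym} in time, multiply by $T$, and use \eqref{eq:Phi}.
After decomposition into the shells $2^i\lambda\le|p|\le2^{i+1}\lambda$, the
first term of \eqref{eq:pair} gives the sum in the statement.

For the second term, the inequality
$|G(a)-G(a')|\le\frac12|a-a'|(|K(a)|+|K(a')|)$ implies
\[
 |u(y)-u(y')|\le\tfrac12|z|\bigl(\bF(y)+\bF(y')\bigr).
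\]
Its contribution is therefore at most
$C\lambda^{-2}W_{\lambda/4}(I)\sup_I\norm{G*n}_\infty$, where
$n=\int_{\lambda/4\le|p|\le2\lambda}g\dd p$. Since
$\norm n_1\le C/(T\lambda^2)$ and $\norm n_\infty\le C\lambda^3$,
\eqref{eq:interp} gives $\norm{G*n}_\infty\le CT^{-2/3}\lambda^{-1/3}$.

Finally, by \eqref{eq:basic} and \eqref{eq:mass}, the last term of
\eqref{eq:sym} contributes at most $CT^{-1/2}\lambda^{-2}e_{\lambda/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tails}]
For $T\ge T_0$, put
\[
 \cA=\max\Bigl\{1,\sup_{\lambda>0}\frac{e_\lambda}{\eta(\lambda)}\Bigr\},\qquad
 \cB=\sup_{\lambda>0}\frac{Z_\lambda}{\psi(\lambda)},
\]
and measure the tail at the start of the window by
\[
 A(T)=\sup_{\lambda>0}\frac T{\eta_T(\lambda)}
 \iint_{|w|\ge\lambda}|w|^2f\dd x\dd v\Big|_{t=T-1}.
\]
All three are finite, since the tails are bounded and vanish for large
$\lambda$.

\emph{Step 1: the force.}
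Let $\mu\ge T^{-1/4}$. We insert $e_{\mu/32}\le C\cA\eta(\mu)$,
$Z_{\mu/32}\le C\cB\psi(\mu)$ and $T^{-1/6}\le\delta^{1/18}$ in \eqref{eq:X}.
Since
\[
 \tfrac1{18}+\tfrac{13}{36}+\tfrac7{12}=1,\qquad
 \tfrac{47}{36}+16\cdot\tfrac{13}{36}+17\cdot\tfrac7{12}=17,\qquad
 \tfrac{47}{36}+11\bigl(\tfrac{13}{36}+\tfrac7{12}\bigr)>11,
\]
we obtain $\cX_\mu\le C\cA^{13/36}\cB^{7/12}\psi(\mu)$.

For $\mu<T^{-1/4}$, split the kernel at $|z|=1$. Proposition~\ref{prop:L2}
and \eqref{eq:basic} give
\[
 \cX_\mu\le CT\mu\int_I\Bigl(\norm\varrho_2^2+\int u\dd g\Bigr)\dd s
 \le CT\mu\le C\psi(\mu),
\]
where the last step uses $\mu^{18}\le T^{-4}$.

Now $W_\lambda(I)\le C\sum_{i\ge0}\cX_{2^i\lambda}$ and $\eta\le\psi$. Thus
$\cB\le C\cA+C\cA^{5/12}\cB^{7/12}$, and Young's inequality gives
\begin{equation}\label{eq:BA}
 \cB\le C\cA.
\end{equation}

\emph{Step 2: the energy.}
Use \eqref{eq:BA} and $LT^{-1/2}=\delta^{1/6}$ in \eqref{eq:Gamma}. Since
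\[
 \tfrac16+\tfrac1{12}+\tfrac34=1,\qquad
 \tfrac{23}{12}+16\cdot\tfrac1{12}+17\cdot\tfrac34=16,\qquad
 \tfrac{22}{12}+11\bigl(\tfrac1{12}+\tfrac34\bigr)=11,
\]
we find $\Gamma_\mu\le C(\cA^{5/6}+T^{-1}\cA)\eta(\mu)$ for
$\mu\ge T^{-1/4}$.

Let $\lambda\ge T^{-3/16}$. Then $\lambda/2\ge T^{-1/4}$ for $T_0$ large, and
\[
 T^{-2/3}\lambda^{-7/3}\max\{1,1/\lambda\}\le T^{-1/24},\qquad
 T^{-1/2}\lambda^{-2}\le T^{-1/8}.
\]
Because $0.9^{-16}<6$, Lemma~\ref{lem:balance} yields
\[
 \frac{e_\lambda}{\eta(\lambda)}\le12A(T)+C\cA^{5/6}+CT^{-1/24}\cA.
\]
For $\lambda<T^{-3/16}$ we have $\eta(\lambda)\ge1$, so
$e_\lambda/\eta(\lambda)\le C$. These constants are independent of $T_0$.
Taking $T_0$ large and applying Young's inequality, we conclude that
\begin{equation}\label{eq:window}
 \cA\le24A(T)+C.
\end{equation}

\emph{Step 3: iteration.}
At the end of the window, $p=2w$. Since
$\eta_T(2\lambda)\le2^{-11}\eta_T(\lambda)\le2^{-8}\eta_{2T}(\lambda)$,
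\[
 2T\iint_{|w|\ge\lambda}|w|^2f\dd x\dd v\Big|_{t=2T-1}
 \le\tfrac12e_{2\lambda}\le2^{-9}\cA\,\eta_{2T}(\lambda).
\]
With \eqref{eq:window}, this gives $A(2T)\le\frac12A(T)+C$. Hence
$A(2^kT_0)$ is bounded in $k$. By \eqref{eq:window} and \eqref{eq:BA}, so are
$\cA$ and $\cB$.
\end{proof}

\subsection{The most energetic characteristic}

\begin{proof}[Proof of Proposition~\ref{prop:sup}]
Let $M$ be the maximum of $h$ over $\supp g(s)$, $s\in I$. Let $H(T)$ be its
maximum at $s=0$, that is, the maximum of $\LE$ on $\supp f(T-1)$. It
suffices to show that
\begin{equation}\label{eq:M}
 M\le\max\{2H(T),C\sigma_T^2\}.
\end{equation}
Indeed, $h=4\LE$ at the end of the window, so \eqref{eq:M} implies
$H(2T)\le\max\{H(T)/2,C\sigma_T^2\}$. As
$\sigma_T^2\le2^{2/11}\sigma_{2T}^2$, the ratio $H(T)/\sigma_T^2$ is then
bounded along $T=2^kT_0$, and \eqref{eq:M} gives the proposition.

To prove \eqref{eq:M}, assume that $M>2H(T)$ and
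$\lambda:=\sqrt{M/2}\ge\sigma$. Then $|p|\le2\lambda$ on the support. Follow
backward a characteristic $(Y,P)$ that attains $M$. We find an interval
$J_*\subset I$ on which $h\ge M/2=\lambda^2$, with $h=M/2$ at its left end
and $h=M$ at its right end. Since $\lambda^2\ge T^{-2/11}$,
\eqref{eq:basic} shows that $\lambda\le|P|\le2\lambda$ on $J_*$ if $T_0$ is
large. Set
\[
 \cI=\int_{J_*}\bF(s,Y)\dd s,\qquad N=\frac1\sigma+\frac\cI\lambda,\qquad
 q(\mu)=\min\{1,(\sigma^2/\mu)^{11}\}.
\]
By Lemma~\ref{lem:cover}, $J_*$ is a union of at most $4N$ $\lambda$-arcs
with disjoint interiors. Write $\ell=\ell(p,P)$. We claim that, for all
$r,\mu>0$,
\begin{equation}\label{eq:path}
 \int_{J_*}\int_{|y-Y|\le r,\ |p|\ge\mu}\ell^2\dd g\dd s
 \le\frac{Cr}{\lambda T}Nq(\mu).
\end{equation}
Note that $\eta(\sigma^2)=\sigma\le1$ and $\psi(\sigma^2)=1/\sigma\le N$.
For $\mu\ge\sigma^2$ it follows that $N\eta(\mu)+\psi(\mu)\le2Nq(\mu)$. In
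this range, sum \eqref{eq:cross-fast} over the arcs and apply
Proposition~\ref{prop:tails}. For $\mu<\sigma^2$, sum \eqref{eq:cross-all}
instead and use $Z_{\lambda/32}\le C\psi(\sigma^2)\le CN$. This proves
\eqref{eq:path}.

For dyadic $a$, consider the sources with $a\le\ell\le2a$ and $|p|\ge\mu$.
Their time-integrated mass in $|y-Y|\le r$ is at most
\[
 C\min\Bigl\{Ta^3r^3,\ \frac{rNq(\mu)}{\lambda Ta^2}\Bigr\}.
\]
By \eqref{eq:layer},
\begin{equation}\label{eq:Ia}
 \cI(a,\mu):=\int_{J_*}\int_{a\le\ell\le2a,\ |p|\ge\mu}
 \frac{\mathrm dg\dd s}{|y-Y|^2}
 \le C\Bigl(\frac{Na\,q(\mu)}\lambda\Bigr)^{1/2}.
\end{equation}
Since $\ell\le|p|$ and $\lambda\ge\sigma$, dyadic summation gives
\[
 \cI\le\sum_a\cI(a,a)\le C\sigma(N/\lambda)^{1/2}\le C(N\sigma)^{1/2}.
\]
On the other hand, $N\sigma\le1+\cI$. Therefore $N\sigma\le C$ and
$N/\lambda\le C\sigma^{-2}$.

It remains to estimate the current in \eqref{eq:labeled}. If $|p|<\lambda/2$,
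then $\ell=|p|$. Thus $|p|\le\ell+2\lambda\one_{\{|p|\ge\lambda/2\}}$ on the
support, and \eqref{eq:Ia} gives
\begin{align*}
 \int_{J_*}\int\frac{|p|}{|y-Y|^2}\dd g\dd s
 &\le2\sum_aa\,\cI(a,a)+2\lambda\sum_{a\le2\lambda}\cI(a,\lambda/2)\\
 &\le\frac C\sigma\Bigl(\sum_aa^{3/2}q(a)^{1/2}
 +\lambda^{3/2}q(\lambda/2)^{1/2}\Bigr)\le C\sigma^2.
\end{align*}
Integrating \eqref{eq:labeled} over $J_*$, we obtain
$M/2\le C\sigma^2+CT^{-1/2}\le C\sigma^2$. This proves \eqref{eq:M}.
\end{proof}

\subsection{Velocity support and field decay}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:integrated}]
The solution and its support are bounded for $1+t\le T_0$, so it is enough
to consider the windows $T=2^kT_0$. On such a window $|w|\le|p|$,
$|E|\le|F|$ and $\rho\le\varrho$ at corresponding points, and
$1\le\mathrm dt/\mathrm ds\le4$.

Proposition~\ref{prop:sup} gives $|p|\le C\sigma$ on the support, which is
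\eqref{eq:main-theta}. Since $\rho\le C\theta^3$, \eqref{eq:main-rho}
follows. Along a characteristic in the support,
\[
 \frac{\mathrm d}{\mathrm dt}\frac X{1+t}=\frac w{1+t},\qquad
 V=\frac X{1+t}+w.
\]
By \eqref{eq:main-theta}, $X/(1+t)$ converges uniformly on $\supp f_0$ to a
continuous limit $V_\infty$, and
\[
 |V(t)-V_\infty|\le\theta(t)+\int_t^\infty\frac{\theta(\tau)}{1+\tau}\dd\tau.
\]
This proves \eqref{eq:main-V}.

Because $|p|\le C$ on the support, Proposition~\ref{prop:tails} and
\eqref{eq:mass} now give, for all $\lambda>0$,
\begin{equation}\label{eq:final-tails}
 e_\lambda\le C\min\{1,\delta\lambda^{-16}\},\qquad
 Z_\lambda\le C\delta\lambda^{-17}.
\end{equation}
The first bound contains \eqref{eq:main-tail}. Summing
Proposition~\ref{prop:L2} over the windows gives \eqref{eq:main-L2}.

For the field, apply \eqref{eq:interp} with exponent $1$ to each dyadic
shell. We have $\norm{\varrho_\mu}_1\le e_\mu/(T\mu^2)$ and
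$\norm{\varrho_\mu}_\infty\le C\mu^3$, so
\[
 \norm{F(s)}_\infty
 \le CT^{-1/3}\sum_\mu\mu^{4/3}\min\{1,\delta\mu^{-16}\}^{1/3}
 \le CT^{-1/3}\delta^{1/12}=CT^{-7/12}L^{1/2}.
\]
This is \eqref{eq:main-E}.

Finally, Proposition~\ref{prop:L2}, Lemma~\ref{lem:shell} and
\eqref{eq:final-tails} give
\[
 \int_I\norm{\varrho_\mu}_2^2\dd s
 \le C\min\{T^{-2/3},\,T^{-16/3}L^8\mu^{-24}\}.
\]
By \eqref{eq:interp} with exponent $2$ and Minkowski's inequality,
\[
 \Bigl(\int_I\norm F_\infty^3\dd s\Bigr)^{1/3}
 \le C\sum_\mu\mu\min\{T^{-2/9},\,T^{-16/9}L^{8/3}\mu^{-8}\}
 \le CT^{-5/12}L^{1/3}.
\]
Cubing and summing over the windows proves \eqref{eq:main-E3}.
\end{proof}

\begin{remark}[Origin of the exponents]
Ignore logarithms and take $\lambda\le1$. Equating $Z$ and $e$ with the main
terms of \eqref{eq:X} and \eqref{eq:Gamma} gives $e=T^{-3}\lambda^{-16}$ and
$Z=e/\lambda$. This improves on the dispersive bound $e\le C$ above the speed
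$T^{-3/16}$, and the field exponent is
$\frac13+\frac43\cdot\frac3{16}=\frac7{12}$. A single target of speed
$\sigma$ needs at most about $1/\sigma$ arcs, and the main contribution to
its current comes from sources of speed $\sigma^2$. At that speed the two
bounds of Proposition~\ref{prop:crossing} agree when
$\psi(\sigma^2)=1/\sigma$, that is, when $\sigma=T^{-1/11}$.
\end{remark}

\begin{remark}[Logical dependencies]
Apart from standard real analysis, the results quoted without proof are global
classical existence, the dispersive bounds \eqref{eq:known}, and Serre's
inequality \eqref{eq:serre}. No earlier growth estimate for the support is
needed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BardosDegond}
C.~Bardos and P.~Degond,
Global existence for the Vlasov--Poisson equation in 3 space variables with
small initial data,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{2} (1985), 101--118.

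\bibitem{ChenLi}
Z.~Chen and X.~Li,
Asymptotic growth of support and uniform decay of moments for the
Vlasov--Poisson system,
\emph{SIAM J. Math. Anal.} \textbf{50} (2018), 4180--4202.

\bibitem{ChenZhang}
Z.~Chen and X.~Zhang,
Sub-linear estimate of large velocities in a collisionless plasma,
\emph{Commun. Math. Sci.} \textbf{12} (2014), 279--291.

\bibitem{FOPW}
P.~Flynn, Z.~Ouyang, B.~Pausader and K.~Widmayer,
Scattering map for the Vlasov--Poisson system,
\emph{Peking Math. J.} \textbf{6} (2023), 365--392.

\bibitem{Horst}
E.~Horst,
Symmetric plasmas and their decay,
\emph{Comm. Math. Phys.} \textbf{126} (1990), 613--633.

\bibitem{IllnerRein}
R.~Illner and G.~Rein,
Time decay of the solutions of the Vlasov--Poisson system in the plasma
physical case,
\emph{Math. Methods Appl. Sci.} \textbf{19} (1996), 1409--1413.

\bibitem{IrvingKirkwood}
J.~H. Irving and J.~G. Kirkwood,
The statistical mechanical theory of transport processes. IV. The equations
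of hydrodynamics,
\emph{J. Chem. Phys.} \textbf{18} (1950), 817--829.

\bibitem{Katriadakis}
E.~Katriadakis,
Global well-posedness for the four-dimensional repulsive Vlasov--Poisson
system and for Vlasov--Riesz equations,
arXiv:2609.09512 (2026).

\bibitem{LionsPerthame}
P.-L.~Lions and B.~Perthame,
Propagation of moments and regularity for the three-dimensional
Vlasov--Poisson system,
\emph{Invent. Math.} \textbf{105} (1991), 415--430.

\bibitem{Pallard}
C.~Pallard,
Growth estimates and uniform decay for a collisionless plasma,
\emph{Kinet. Relat. Models} \textbf{4} (2011), 549--567.

\bibitem{Pankavich}
S.~Pankavich,
Asymptotic dynamics of dispersive, collisionless plasmas,
\emph{Comm. Math. Phys.} \textbf{391} (2022), 455--493.

\bibitem{Perthame}
B.~Perthame,
Time decay, propagation of low moments and dispersive effects for kinetic
equations,
\emph{Comm. Partial Differential Equations} \textbf{21} (1996), 659--686.

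\bibitem{Pfaffelmoser}
K.~Pfaffelmoser,
Global classical solutions of the Vlasov--Poisson system in three dimensions
for general initial data,
\emph{J. Differential Equations} \textbf{95} (1992), 281--303.

\bibitem{Rein}
G.~Rein,
Growth estimates for the solutions of the Vlasov--Poisson system in the
plasma physics case,
\emph{Math. Nachr.} \textbf{191} (1998), 269--278.

\bibitem{Schaeffer}
J.~Schaeffer,
Global existence of smooth solutions to the Vlasov--Poisson system in three
dimensions,
\emph{Comm. Partial Differential Equations} \textbf{16} (1991), 1313--1335.

\bibitem{Serre2018}
D.~Serre,
Divergence-free positive symmetric tensors and fluid dynamics,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{35} (2018),
1209--1234.

\bibitem{Serre2019}
D.~Serre,
Compensated integrability. Applications to the Vlasov--Poisson equation and
other models in mathematical physics,
\emph{J. Math. Pures Appl.} \textbf{127} (2019), 67--88.

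\bibitem{WangDensity}
Z.~Wang,
A critical density estimate for the Vlasov--Poisson system: energy
conservation and moment propagation,
arXiv:2607.26840 (2026).

\bibitem{WangGrowth}
Z.~Wang,
A Coulomb-corrected labeled energy and growth estimates for the
Vlasov--Poisson system,
arXiv:2607.26847 (2026).

\bibitem{WangUniform}
Z.~Wang,
Uniform velocity support for the repulsive Vlasov--Poisson system,
arXiv:2611.30914 (2026).

\end{thebibliography}
\end{document}
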